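# Critical central sections of the cube: a short proof by rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrus characterized the critical central hyperplane sections of the $n$-cube by a condition on cone volumes. He also classified them for $n\le4$: they are the diagonal sections and, up to symmetry, the section perpendicular to $(1,1,2,2)$. His proof uses Fourier integrals, a long case analysis and computer algebra. We prove both results by elementary calculus. The characterization is the derivative of the projection formula. For the classification, one rotation shows that two coordinates of a critical normal vector are equal. A second shows that the other two are equal or one of them vanishes. What remains is two quadratic equations.

## 1. Results and previous work

Let $n\ge2$ and $Q_n=[-1,1]^n$. For $v\in\mathbb R^n\setminus\{0\}$ put

$$V(v)=2^{1-n}\operatorname{vol}_{n-1}(Q_n\cap v^\perp).$$

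This positive function is invariant under scaling, permutations and sign changes of the coordinates. Call $v$ *$k$-diagonal* if it has exactly $k$ non-zero coordinates, all of the same absolute value. Call it *diagonal* if it is $k$-diagonal for some $k$.

We show in Section 2 that $V$ is $C^1$ except at the 2-diagonal vectors, where it has a corner. As in [1], these vectors count as critical (they are the global maxima, by Ball [3]). Any other $v$ is *critical* if $\nabla V(v)=0$. By scale invariance, this is the same as criticality on the sphere.

For a unit vector $v$, let

$$B_k=\{x\in Q_n\cap v^\perp:x_k=1\},\qquad C_k=\operatorname{vol}_{n-1}\operatorname{conv}(\{0\}\cup B_k).$$

**Theorem A** ([1, Theorem 1]). *A unit vector $v\in\mathbb R^n$ is critical if and only if it is 2-diagonal or there is $\mu>0$ such that $C_k=\mu(1-v_k^2)$ for $k=1,\dots,n$.*

**Theorem B** ([1, Theorems 2 and 3]). *For $n=2,3$, the critical vectors are exactly the diagonal ones. For $n=4$, they are exactly the diagonal ones and those obtained from $(1,1,2,2)$ by scaling, permutations and sign changes.*

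**Previous proofs.** Ivanov and Tsiutsiurupa [6] proved that the condition in Theorem A is necessary for a local maximum. They used tight frames and perturbations of facets, and also treated higher codimension. Ambrus [1] proved Theorem A by applying Lagrange multipliers to Pólya's Fourier integral.

For Theorem B, Ambrus derives an equation for each pair of coordinates and treats dimensions 3 and 4 separately. In dimension 4 the equation takes four different forms. The resulting subcases end in two polynomial systems, which are solved by computer algebra.

Ambrus and Gárgyán [2] used the criterion of [1] to find non-diagonal critical vectors of the form $(x,x,y,\dots,y)$ for every $n\ge4$. Brandenburg, De Loera, Luo and Meroni [4] computed piecewise rational formulas for all slices of the 4-cube, and studied their critical points by symbolic and numerical computation. Tang and Tkocz [8] recently gave elementary proofs of Ball's theorem on the global maximum. I know of no earlier proof of Theorem B that avoids computer algebra.

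**What is new.** The theorems are Ambrus's; the contribution here is the proofs.

- Theorem A follows from the fundamental theorem of calculus, with no Fourier analysis or perturbation of polytopes.
- Theorem B is proved for $n=2,3,4$ at once, independently of Theorem A. No polynomial system arises. The only equations to solve are $(x-1)^2=0$ and $(2x-1)(1-x)=0$.

No result from the references is used, but the tools have precedents. The projection formula (1) is classical; see [3] and the remark after the proof of Theorem 1 in [1]. Varying coordinates while fixing their sum and sum of squares is a standard device for symmetric inequalities, applied to sections of the simplex by Dirksen [5]. Step 2 below is in the spirit of the Schur-convexity results of Latała and Oleszkiewicz [7].

## 2. The projection formula

Let $X_1,\dots,X_n$ be independent and uniform on $[-1,1]$, and write $s_+=\max(s,0)$.

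Suppose $v_k>0$. Deleting the $k$th coordinate maps $Q_n\cap v^\perp$ onto the part of $Q_{n-1}$ where $|\sum_{i\ne k}v_ix_i|\le v_k$. This map multiplies volume by $v_k/|v|$. Hence

$$\frac{v_k}{|v|}\,V(v)=\mathbb P\Big(\Big|\sum_{i\ne k}v_iX_i\Big|\le v_k\Big).\tag{1}$$

For $b,c>0$ and $z\in\mathbb R$, two integrations give

$$\mathbb P(bX_2+cX_3+z>0)=\frac1{8bc}\sum_{\varepsilon,\eta=\pm1}\varepsilon\eta\,(\varepsilon b+\eta c+z)_+^2.$$

Let $v=(a,b,c,v_4,\dots,v_n)$ with $a,b,c>0$, and put $Z=\sum_{i\ge4}v_iX_i$. For $k=1$, the right side of (1) equals $1-2\,\mathbb P(bX_2+cX_3+Z>a)$ by symmetry. Therefore

$$V(v)=\frac{|v|}{a}\Big(1-\frac1{4bc}\sum_{\varepsilon,\eta=\pm1}\varepsilon\eta\;\mathbb E\,(\varepsilon b+\eta c-a+Z)_+^2\Big).\tag{2}$$

**Differentiability.** Since $s\mapsto s_+^2$ is $C^1$, formula (2) shows that $V$ is $C^1$ near every vector with at least three non-zero coordinates. Near $(a,b,0,\dots,0)$ with $a>b\ge0$, formula (1) gives $V=|v|/v_1$, which is smooth. Only the 2-diagonal vectors remain. There $V$ is not differentiable, because for $x>0$

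$$V(1,x,0,\dots,0)=\frac{\sqrt{1+x^2}}{\max(1,x)}.$$

Wherever $V$ is differentiable, its invariance under scaling and sign changes gives

$$\sum_k v_k\,\partial_kV(v)=0,\qquad\text{and}\qquad \partial_kV(v)=0\ \text{ if }v_k=0.\tag{3}$$

## 3. Proof of Theorem A

Let $v$ be a unit vector that is not 2-diagonal. We may assume that all $v_i\ge0$. We claim that

$$v_k\,\partial_kV(v)+(1-v_k^2)\,V(v)=2^{2-n}(n-1)\,C_k\qquad(k=1,\dots,n).\tag{4}$$

If $v_k=1$, both sides vanish. Otherwise let $w\ne0$ be $v$ with its $k$th coordinate deleted. The sum $\sum_{i\ne k}v_iX_i$ has the even density

$$f(r)=\frac{\operatorname{vol}_{n-2}\{y\in Q_{n-1}:\langle w,y\rangle=r\}}{2^{n-1}|w|}.$$

This density is continuous at $v_k$. Indeed, either it is a convolution of at least two uniform densities, or it is a single uniform density with jumps at $\pm|w|$. In the latter case $v_k\ne|w|$, since $v$ is not 2-diagonal.

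With $w$ fixed, (1) reads

$$\frac{v_k}{|v|}\,V(v)=2\int_0^{v_k}f(r)\,dr.$$

This holds for all real $v_k$, since both sides are odd in $v_k$. Differentiating at our unit vector shows that the left side of (4) is $2f(v_k)$.

The base $B_k$ has $(n-2)$-volume $2^{n-1}|w|f(v_k)$. It lies in the affine subspace $v^\perp\cap\{x_k=1\}$, whose distance from $0$ is $\sqrt{1+v_k^2/|w|^2}=1/|w|$. So $(n-1)C_k=2^{n-1}f(v_k)$, which proves (4).

If $\nabla V(v)=0$, then (4) gives $C_k=\mu(1-v_k^2)$ with $\mu=2^{n-2}V(v)/(n-1)>0$.

Conversely, suppose $C_k=\mu(1-v_k^2)$ for all $k$. By (4), $v_k\partial_kV(v)=\lambda(1-v_k^2)$ for some $\lambda$ independent of $k$. Summing over $k$ and using (3) gives $(n-1)\lambda=0$. Thus $v_k\partial_kV(v)=0$ for all $k$, and the second part of (3) gives $\nabla V(v)=0$. ∎

## 4. Proof of Theorem B

We have $V(v,0)=V(v)$. By (3), appending a zero coordinate therefore does not affect criticality, and it suffices to treat $n=4$.

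Let $v$ be critical and neither 1- nor 2-diagonal. Then $\nabla V(v)=0$, so $V$ has zero right derivative along every smooth curve starting at $v$. We may write $v=(a,b,c,d)$ with $a\ge b\ge c\ge d\ge0$ and $b>0$.

If $a\ge b+c+d$, then (1) gives $V=\sqrt{1+(b^2+c^2+d^2)/a^2}$. This formula remains valid as $a$ increases, and its derivative in $a$ is negative. Hence

$$a<b+c+d,\qquad\text{and in particular } c>0.\tag{5}$$

### Step 1. Two positive coordinates are equal

Rotate a triple $(x,y,z)$ about the axis $(1,1,1)$, with velocity $(z-y,\,x-z,\,y-x)$. Its sum and its sum of squares stay fixed. Its product changes at the rate

$$yz(z-y)+zx(x-z)+xy(y-x)=(x-y)(y-z)(z-x),$$

which is non-zero if $x,y,z$ are distinct.

Suppose that $a>b>c>d$, and put $t=b+c-a$. Since $b-c-a+d<0$, only the term $\varepsilon=\eta=1$ survives in (2). So near $v$,

$$V=\frac{|v|}{a}\Big(1-\frac{\mathbb E\,(t+dX_4)_+^2}{4bc}\Big).$$

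By (5) we have $t>-d$, which leaves two cases.

*If $-d<t<d$,* the expectation is $(t+d)^3/(6d)$, and

$$V=\frac{|v|}{a}\Big(1-\frac{(b+c+d-a)^3}{24\,bcd}\Big).$$

Rotate $(b,c,d)$. Only the product $bcd$ changes in this formula, so $V$ has non-zero derivative.

*If $t\ge d$,* the expectation is $t^2+d^2/3$, and

$$V=|v|\,\frac{(a+b+c)^2-2(a^2+b^2+c^2)-d^2/3}{4\,abc}.$$

Rotate $(a,b,c)$. Then $t$ increases at the rate $2(b-c)>0$, so the formula remains valid for a short time, even if $t=d$ initially. Only the product $abc$ changes in it. Since $V>0$, the right derivative of $V$ is non-zero.

Both cases contradict $\nabla V(v)=0$. Thus $a=b$, $b=c$ or $c=d$, and the common value is positive by (5).

### Step 2. The other two are equal, or one of them is zero

After scaling and permuting, we may now write $v=(x,y,1,1)$ with $x\ge y\ge0$. By (5), $x>0$. For $r\ge0$ let

$$F(r)=\mathbb P(|X_3+X_4|\le r)=\begin{cases}r-r^2/4,&r\le2,\\ 1,&r\ge2.\end{cases}$$

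By (1) and symmetry,

$$\frac{V(v)}{|v|}=\frac{2\,\mathbb P(X_3+X_4\le x-yX_2)-1}{x}=\frac{\mathbb E\,F(x-yX_2)}{x}.\tag{6}$$

Suppose that $x>y>0$, and put $\psi(s)=F(\sqrt s)/\sqrt s$. The substitution $r^2=x^2+y^2+2xyu$ turns (6) into

$$\frac{V(v)}{|v|}=\frac1{2xy}\int_{x-y}^{x+y}F(r)\,dr=\frac12\int_{-1}^1\psi(x^2+y^2+2xyu)\,du.$$

Here $\psi(s)=1-\sqrt s/4$ for $s\le4$, and $\psi(s)=1/\sqrt s$ for $s\ge4$. Its derivative

$$\psi'(s)=-\min\big\{\tfrac18s^{-1/2},\ \tfrac12s^{-3/2}\big\}$$

is continuous and strictly increasing on $(0,\infty)$.

Rotate $(x,y)$ with velocity $(-y,x)$. This fixes $x^2+y^2$ and $|v|$, and changes $xy$ at the rate $x^2-y^2$. So $V$ changes at the rate

$$|v|\,(x^2-y^2)\int_{-1}^1u\,\psi'(x^2+y^2+2xyu)\,du.$$

Pairing $u$ with $-u$ shows that this is positive, a contradiction. Hence $y=0$ or $y=x$.

### Step 3. Two quadratic equations

If $y=0$, then $x<2$ by (5). Formula (6) gives

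$$g(x):=V(x,0,1,1)=\sqrt{2+x^2}\,\Big(1-\frac x4\Big),\qquad g'(x)=-\frac{(x-1)^2}{2\sqrt{2+x^2}}.$$

So $x=1$, and $v$ is 3-diagonal.

If $y=x$, we may assume $x\le1$, by exchanging the two pairs and rescaling. Since $\mathbb E(1-X_2)^2=4/3$, formula (6) gives

$$h(x):=V(x,x,1,1)=\sqrt{2+2x^2}\,\Big(1-\frac x3\Big),\qquad h'(x)=\frac{2(2x-1)(1-x)}{3\sqrt{2+2x^2}}.$$

So $x=1$ or $x=\frac12$. That is, $v$ is 4-diagonal or proportional to $(1,1,2,2)$.

### The listed vectors are critical

The 2-diagonal vectors are critical by definition. At any other vector, symmetry gives $\partial_iV=\partial_jV$ whenever $v_i=v_j$. Together with (3), this shows that $\nabla V=0$ at $(1,\dots,1,0,\dots,0)$ whenever the number of ones is not two.

At $(\frac12,\frac12,1,1)$ the gradient has the form $(\alpha,\alpha,\beta,\beta)$. Here $2\alpha=h'(\frac12)=0$, and then $\beta=0$ by (3). ∎

**Remark.** The proof also identifies the saddle points, without computing a Hessian. The 3-diagonal vectors are not local extrema, because $g$ is strictly decreasing. The vector $(\frac12,\frac12,1,1)$ is a strict local minimum along the line $(x,x,1,1)$ by Step 3. It is a strict local maximum along the circle of Step 2.
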